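# A short proof of the criterion for smooth weighted blow-downs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arena, Di Lorenzo, Inchiostro, Mathur, Obinna and Pernice proved that a weighted projective bundle with normal bundle $\mathcal O(-1)$ in a smooth, tame, separated Deligne–Mumford stack can be blown down to a smooth stack, and that the blow-down is a pushout. We deduce the whole theorem from one lemma on extending sections of smooth morphisms. The proof builds an étale atlas of the blow-down directly. It needs no contraction of coarse spaces, no ample divisors and no reconstruction theorem for stacks. It also shows that tameness is unnecessary.

## 1. Introduction

All stacks are over an algebraically closed field $k$ of any characteristic.

A *weighted projective bundle* is a morphism $\pi\colon E=[(N\smallsetminus 0)/\mathbb G_m]\to Y$. Here $N\to Y$ is smooth-locally, hence étale-locally, the trivial bundle $\mathbb A^n$ with a linear $\mathbb G_m$-action of positive weights $a=(a_1,\dots,a_n)$, where $n\ge1$. The fibres of $\pi$ are the weighted projective stacks $\mathcal P(a)$.

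Let $\mathcal O_Z=I_0\supset I_1\supset\cdots$ be ideals such that $\bigoplus_{d\ge0} I_d$ is a graded algebra of finite type, and put $I_d=\mathcal O_Z$ for $d<0$. The associated *weighted blow-up* [QR] is obtained from $\operatorname{Spec}_Z\bigoplus_{d\in\mathbb Z}I_d$ by removing the common zero locus of the elements of positive degree and taking the stack quotient by $\mathbb G_m$. Its *reduced centre* is the zero locus of $I_1$. It is *regular* if, locally near the centre, it is a flat pullback of the standard example in §2.

**Theorem.** *Let $X$ and $Y$ be smooth separated Deligne–Mumford stacks. Let $E\subset X$ be an effective Cartier divisor and $\pi\colon E\to Y$ a weighted projective bundle. Suppose that $\mathcal O_X(E)|_E\cong\mathcal O_E(-1)\otimes\pi^*L$ for a line bundle $L$ on $Y$. Then there is a 2-commutative square*

$$
\begin{array}{ccc}
E&\hookrightarrow&X\\
{\scriptstyle\pi}\big\downarrow&&\big\downarrow{\scriptstyle p}\\
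Y&\xrightarrow{\ i\ }&Z
\end{array}\tag{1}
$$

*with the following properties.*

* **(a)** *$Z$ is a smooth separated Deligne–Mumford stack and $i$ is a closed immersion. If $X$ and $Y$ are tame, so is $Z$.*
* **(b)** *$p$ is a regular weighted blow-up with reduced centre $Y$ and exceptional divisor $E$.*
* **(c)** *The square is a pushout in the 2-category of algebraic stacks whose stabilizer groups are quasi-separated.*

The class in (c) contains all quasi-separated algebraic stacks and all algebraic stacks with affine stabilizers.

### Previous work

For ordinary blow-ups, the criterion goes back to Castelnuovo for surfaces, to Moishezon [M] and Fujiki–Nakano [FN] for complex manifolds, and to Artin [A70] for algebraic spaces.

For tame $X$ and $Y$ and $n\ge2$, the theorem is [ADIMOP, Theorem 1.1]. By the conventions of that paper, its pushout is taken among locally excellent stacks with affine stabilizers. Its proof has five stages:

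1. Contract the coarse space of $X$, using Artin's theorem on the existence of modifications [A70].
2. Treat affine $Y$ by a Castelnuovo-type induction with very ample divisors.
3. Make this equivariant, and reduce to the equivariant case by extending torsors.
4. Rebuild $Z$ from its coarse space, using [GS], purity for finite étale covers and for the Brauer group, and non-abelian $H^2$.
5. Prove the pushout property using cotangent complexes and formal gluing.

I know of no other proof. Ghosh and Klingner [GK] study the converse problem, in which the morphism $X\to Z$ is given, and they use this theorem as an input.

### What is new

The main contribution is the proof. Since $Z$ is to be smooth, we know in advance that $p$ should locally be a standard weighted blow-up $\tilde U\to U$. We prove that, for suitable smooth morphisms $W\to\tilde U$, a section over the exceptional divisor extends étale-locally on $U$. We then apply this three times.

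| $W$ | What the sections give |
|---|---|
| $\tilde U\times_{[\mathbb A^1/\mathbb G_m]}X$ | étale charts $\tilde U\to X$ (§4) |
| $\tilde U\times_X\tilde U$ | an étale groupoid on $U$, with quotient $Z$ (§5) |
| $\tilde U\times_SS'$, for a smooth chart $S'$ of a stack $S$ | the pushout property (§6) |

This replaces all five stages above. As by-products, it removes the tameness hypothesis, includes the case $n=1$, and enlarges the class of targets in (c).

The pattern "deform, algebraize, approximate" in the lemma is borrowed from the proof of [AHR, Theorem 1.2]. Linearizing the neighbourhood of a negative divisor by the vanishing of $H^1$ is an idea of Grauert [G].

### Tools

Besides foundational facts about stacks, we use two general theorems. Both are also used in [ADIMOP], and neither concerns contractions.

**Algebraization of morphisms.** *Let $P$ be a proper algebraic stack over a complete noetherian local ring with maximal ideal $\mathfrak m$, and let $P_j$ be its reduction modulo $\mathfrak m^j$. Let $W$ be a quasi-separated Deligne–Mumford stack of finite type over $k$. Then $\operatorname{Hom}(P,W)\to\varprojlim\operatorname{Hom}(P_j,W)$ is an equivalence.*

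This is Grothendieck's existence theorem [O, Theorem 1.4] combined with Tannaka duality [HR, Theorem 1.1]. The combination is stated in the introduction of [HR].

**Artin approximation** [A69, Theorem 1.10]. *Let $A$ be a finitely generated $k$-algebra and $\hat A$ its completion at a closed point $u$. If a finitely generated $A$-algebra admits an $A$-homomorphism to $\hat A$, then it admits one to $A'$, for some affine étale neighbourhood $\operatorname{Spec}A'$ of $u$.*

## 2. The local model

Let $a_1,\dots,a_n$ be positive integers invertible in $k$. Let $I_d\subset k[x_1,\dots,x_n]$ be spanned by the monomials $x^m$ with $a\cdot m\ge d$. Then
$$\bigoplus_{d\in\mathbb Z}I_d=k[y_1,\dots,y_n,e],\qquad \deg y_i=a_i,\quad \deg e=-1,$$
where $x^m\in I_d$ corresponds to $y^me^{a\cdot m-d}$. So the weighted blow-up is
$$B=\big[\big((\mathbb A^n\smallsetminus0)\times\mathbb A^1\big)/\mathbb G_m\big]\longrightarrow\mathbb A^n,\qquad x_i=e^{a_i}y_i .$$

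A *model* is an affine scheme $U$ with a smooth morphism to $\mathbb A^n$, together with such weights. We write $V\subset U$ for the fibre over $0$, and put
$$b\colon\tilde U=U\times_{\mathbb A^n}B\to U,\qquad F=\{e=0\}=V\times\mathcal P(a).$$
We also allow *trivial models*, in which $U$ is any smooth affine scheme, $\tilde U=U$ and $V=F=\varnothing$. Models have the following properties.

* **(M1)** $\tilde U$ is a smooth separated Deligne–Mumford stack. The map $b$ is proper and is an isomorphism over $U\smallsetminus V$. As sets, $b^{-1}(V)=F$. Moreover $\mathcal O(-F)=\mathcal O(1)$.
* **(M2)** $b_*\mathcal O(-dF)=I_d\mathcal O_U$ for $d\ge0$. In particular $\Gamma(\tilde U,\mathcal O)=\Gamma(U,\mathcal O)$. Also $\Gamma(F,\mathcal O)=\Gamma(V,\mathcal O)$.
* **(M3)** $H^1(F,\mathcal O(d))=0$ for $d\ge0$.

Properness holds for the stack-theoretic Proj of any finitely generated graded algebra [QR, Proposition 1.6.1], and the rest of (M1) is read off from the formulas. The functions on $B$ are spanned by the monomials $y^me^{a\cdot m}=x^m$, and $x^m$ vanishes to order $a\cdot m$ along $e=0$. Flat base change now gives the first part of (M2).

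Finally, $H^j(F,\mathcal O(d))$ is the degree $d$ part of $H^j(V\times(\mathbb A^n\smallsetminus0),\mathcal O)$. For $j=d=0$ this is $\Gamma(V,\mathcal O)$. For $j=1$ the whole group vanishes unless $n=2$, and then it lies in negative degrees.

An affine scheme étale over a model is again a model, by base change. For $u\in U(k)$, *shrinking* $U$ will mean replacing it by an affine étale neighbourhood of $u$. If $u\in V$, any étale neighbourhood of $u$ in $V$ can be refined by shrinking $U$ [EGA, 18.1.1].

## 3. The extension lemma

**Lemma 1.** *Let $U$ be a model and $u\in V(k)$. Let $W\to\tilde U$ be a smooth morphism from a quasi-separated Deligne–Mumford stack, and let $\sigma$ be a section over $F$. Suppose that $\sigma^*T_{W/\tilde U}$ is a direct sum of line bundles $\mathcal O(c)$ with $c\ge0$. Then, after shrinking $U$, there is a section over $\tilde U$ whose restriction to $F$ is isomorphic to $\sigma$.*

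*Proof.* Replacing $W$ by an open substack containing the image of $\sigma$, we may assume that $W$ is of finite type.

*Deform.* Let $F_d$ be the closed substack with ideal $\mathcal O(-dF)$, and put $\sigma_1=\sigma$. Suppose that $\sigma$ has been extended to a section $\sigma_d$ over $F_d$. Extensions of $\sigma_d$ to $F_{d+1}$ exist étale-locally by smoothness. They have no non-trivial automorphisms, because $W$ is Deligne–Mumford. They therefore form a torsor under
$$\sigma^*T_{W/\tilde U}\otimes\mathcal O(-dF)|_F=\sigma^*T_{W/\tilde U}\otimes\mathcal O(d).$$
This torsor is trivial by (M3). We obtain compatible sections $\sigma_d$ for all $d\geq 1$.

*Algebraize.* Write $U=\operatorname{Spec}A$, let $\mathfrak m$ be the ideal of $u$, and let $\hat A$ be the $\mathfrak m$-adic completion. Denote base change from $A$ by a subscript. Each closed substack $\tilde U_{A/\mathfrak m^j}$ is supported on $F$, so it is contained in some $F_d$. Hence the $\sigma_d$ give compatible sections over all the $\tilde U_{A/\mathfrak m^j}$.

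Algebraization of morphisms holds for sections as well, by applying it to both $W$ and $\tilde U$. It therefore gives a section $\hat\sigma$ over $\tilde U_{\hat A}$. The sections $\hat\sigma$ and $\sigma$ are compatibly isomorphic over all the $F_{A/\mathfrak m^j}$. By the same theorem, they are isomorphic over $F_{\hat A}$.

*Approximate.* Since $W\to\tilde U$ is of finite presentation, $\hat\sigma$ and this isomorphism are defined over a finitely generated $A$-subalgebra $C\subset\hat A$. Artin approximation gives an $A$-homomorphism $C\to A'$, with $\operatorname{Spec}A'$ an étale neighbourhood of $u$. Base change along $C\to A'$ gives the required section and isomorphism. ∎

## 4. Charts

From now on we are in the situation of the theorem. A *chart* consists of a model $U$, étale maps $f\colon\tilde U\to X$ and $V\to Y$ with $f^{-1}(E)=F$ as closed substacks, and a 2-isomorphism that makes the square
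$$
\begin{array}{ccc}
F&\xrightarrow{\ f\ }&E\\
\big\downarrow&&\big\downarrow{\scriptstyle\pi}\\
V&\longrightarrow&Y
\end{array}
$$
cartesian.

**Lemma 2.** *Every $y\in Y(k)$ lies in the image of $V$ for some chart.*

*Proof.* Choose an affine étale neighbourhood $(V,v)$ of $y$ over which $N$, $L$ and the tangent bundle are trivial. Then $E\times_YV=V\times\mathcal P(a)$, and $\mathcal O_X(E)$ pulls back to $\mathcal O(-1)$ on it. This stack is Deligne–Mumford and has the $\mu_{a_i}$ among its stabilizers, so the $a_i$ are invertible in $k$. Take the model $U=V\times\mathbb A^n$ and the point $u=(v,0)$. Then $F=E\times_YV$, and we have to extend the projection $F\to E$ to $\tilde U$.

Let $\Theta=[\mathbb A^1/\mathbb G_m]$ be the stack of line bundles with a section. The divisors $E$ and $F$ define maps $X\to\Theta$ and $\tilde U\to\Theta$, under which they are the preimages of $B\mathbb G_m$. The map $X\to\Theta$ is smooth, because $X$ and $E$ are smooth. So
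$$W=\tilde U\times_\Theta X\longrightarrow\tilde U$$
is smooth. Since $\Theta$ has affine diagonal, $W$ is affine over $\tilde U\times X$, and so is separated and Deligne–Mumford.

Both $\mathcal O_X(E)$ and $\mathcal O_{\tilde U}(F)$ pull back to $\mathcal O(-1)$ on $F$. This makes the étale map $F\to E$ a map over $B\mathbb G_m$, and so defines a section $\sigma$ of $W$ over $F$. We have
$$\sigma^*T_{W/\tilde U}=T_{E/B\mathbb G_m}|_F=T_{F/B\mathbb G_m}=\mathcal O^{\oplus\dim V}\oplus\bigoplus_{i=1}^n\mathcal O(a_i).$$
The last equality holds because $T_{F/B\mathbb G_m}$ is the tangent bundle of $V\times(\mathbb A^n\smallsetminus0)$ with its natural $\mathbb G_m$-action.

By Lemma 1, $\sigma$ extends after shrinking $U$. The extension is a map $f\colon\tilde U\to X$ over $\Theta$ that restricts to the projection $F\to E$. Since $f$ is a map over $\Theta$, we have $f^{-1}(E)=F$.

At points of $F$, the differential of $f$ is an isomorphism on the tangent spaces of the divisors and on their normal lines. So $f$ is étale along $F$. By (M1), the image in $U$ of the non-étale locus is closed and misses $V$. Shrinking $U$ once more makes $f$ étale. ∎

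## 5. Construction of the blow-down

Choose charts $U_\alpha$ such that the $V_\alpha$ cover $Y$, and add trivial models forming an étale cover of $X\smallsetminus E$. In this section $U$, $V$, $\tilde U$ and $F$ denote the disjoint unions over all these charts.

The map $f\colon\tilde U\to X$ is étale, surjective and separated. It is injective on stabilizers, because $\tilde U\smallsetminus F$ is a scheme and $F\to E$ is a base change of $V\to Y$. Hence $f$ is representable.

For a stack $M$ locally of finite type over $k$, let $M^{\mathrm{aff}}$ be the disjoint union of the schemes $\operatorname{Spec}\Gamma(C,\mathcal O)$, where $C$ runs over the connected components of $M$. This is a functor that identifies 2-isomorphic maps, and there is a natural map $M\to M^{\mathrm{aff}}$. By (M2), for any disjoint union of models,
$$\tilde U^{\mathrm{aff}}=U,\qquad F^{\mathrm{aff}}=V.\tag{2}$$

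Put
$$\tilde R=\tilde U\times_X\tilde U,\qquad q\colon\tilde R\to R:=\tilde R^{\mathrm{aff}}.$$
The projections $\tilde s,\tilde t\colon\tilde R\to\tilde U$ induce maps $s,t\colon R\to U$. By the definition of a chart,
$$\tilde s^{-1}(F)=F\times_EF=F\times_V(V\times_YV).\tag{3}$$

**Lemma 3.** *The map $(s,t)\colon R\to U\times U$ is finite, $s$ and $t$ are étale, and $(\tilde s,q)\colon\tilde R\to\tilde U\times_{U,s}R$ is an isomorphism.*

*Proof.* Since $X$ is separated and $b$ is proper, $\tilde R\to U\times U$ is proper. Its Stein factorization is $\tilde R\to R\to U\times U$. So $(s,t)$ is finite, and $q$ is proper and dominant, hence surjective.

By symmetry it suffices to treat $s$, and the remaining claims are étale-local on $R$. Take $r\in R(k)$, lift it to $w\in\tilde R(k)$, and put $u=s(r)$. We work in the quasi-compact piece $\tilde U_\alpha\times_X\tilde U_\beta$ containing $w$, and omit the indices.

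We claim that $\tilde s$ has a section through $w$ over $\tilde U'=\tilde U\times_UU'$, for some affine étale neighbourhood $(U',u')$ of $u$.

* If $u\notin V$, this holds because $\tilde s$ is étale and $b$ is an isomorphism near $u$.
* If $u\in V$, then $w$ determines a point of $V\times_YV$ over $u$, by (3). After shrinking, the étale map $V\times_YV\to V$ has a section through this point. By (3), it gives a section of $\tilde s$ over $F$ through $w$. Lemma 1 extends this section, since the relative tangent bundle is zero.

A section of a representable separated étale map is an open and closed immersion. So $\tilde R\times_UU'=\tilde U'\sqcup C$ for some stack $C$, with $(w,u')$ in the first summand. By flat base change and (2),
$$R\times_UU'=U'\sqcup C^{\mathrm{aff}}.$$
The summand $U'$ is thus an étale neighbourhood of $r$ in $R$. Over this neighbourhood, $s$ is the étale map $U'\to U$, and $(\tilde s,q)$ is the identity of $\tilde U'$. ∎

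### The groupoid

By Lemma 3,
$$\tilde R\times_{\tilde U}\cdots\times_{\tilde U}\tilde R=\tilde U\times_U(R\times_U\cdots\times_UR).$$
The scheme in parentheses is a disjoint union of affine schemes étale over the $U_\alpha$. By (2), it is therefore the result of applying $(-)^{\mathrm{aff}}$ to the left side.

So $(-)^{\mathrm{aff}}$ preserves the fibre products that occur in the groupoid axioms. It thus carries the unit, inverse and composition of $\tilde R\rightrightarrows\tilde U$ to an étale groupoid structure on $R\rightrightarrows U$. Define
$$Z=[U/R].$$

Each $V_\alpha\times_YV_\beta$ is affine, since $Y$ is separated. By (3) and the same argument, $(-)^{\mathrm{aff}}$ carries the groupoid $F\times_EF\rightrightarrows F$ to $V\times_YV\rightrightarrows V$. Naturality gives a commutative square of groupoids
$$
\begin{array}{ccc}
(F\times_EF\rightrightarrows F)&\longrightarrow&(\tilde R\rightrightarrows\tilde U)\\
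\big\downarrow&&\big\downarrow\\
(V\times_YV\rightrightarrows V)&\longrightarrow&(R\rightrightarrows U).
\end{array}
$$
These are the groupoids of representable étale covers of $E$, $X$, $Y$ and $Z$. Étale descent of morphisms now gives the square (1). For example, $p$ is the descent of $\tilde U\to U\to Z$ with descent datum $q\colon\tilde R\to R=U\times_ZU$. The cocycle condition says that $q$ respects composition.

We claim that
$$X\times_ZU=\tilde U,\qquad Y\times_ZU=V,\qquad E\times_ZU=F.\tag{4}$$
After base change along the cover $\tilde U\to X$, the map $\tilde U\to X\times_ZU$ becomes the isomorphism $\tilde R\to\tilde U\times_UR$ of Lemma 3. This proves the first equality, and the third follows since $f^{-1}(E)=F$. Likewise, after base change along $V\to Y$, the map $V\to Y\times_ZU$ becomes the isomorphism
$$V\times_YV=(\tilde s^{-1}F)^{\mathrm{aff}}=(F\times_UR)^{\mathrm{aff}}=V\times_UR.$$
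This proves (4). So, étale-locally on $Z$, the square (1) is the square of a model.

### Proof of (a)

The stack $Z$ is the quotient of a smooth scheme by an étale groupoid, so it is smooth and Deligne–Mumford. It is separated because $R\to U\times U$ is finite. By (4), $i$ is a closed immersion and $p$ restricts to an isomorphism $X\smallsetminus E\to Z\smallsetminus Y$. Every stabilizer of $Z$ is therefore a stabilizer of $X$ or of $Y$. Hence $Z$ is tame if $X$ and $Y$ are. ∎

### Proof of (b)

As in [ADIMOP, §2], put $\mathcal I_d=p_*\mathcal O_X(-dE)$ for $d\ge0$, and $\mathcal I_d=\mathcal O_Z$ for $d<0$. By (4) and (M2), these are ideals of $\mathcal O_Z$ that restrict to the standard filtration on each model (the unit ideals on trivial models). So they define a regular weighted blow-up with reduced centre $Y$.

The natural maps $p^*\mathcal I_d\to\mathcal O_X(-dE)$ give a $\mathbb G_m$-equivariant morphism
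$$\operatorname{Spec}_X\bigoplus_{d\in\mathbb Z}\mathcal O_X(-dE)\longrightarrow\operatorname{Spec}_Z\bigoplus_{d\in\mathbb Z}\mathcal I_d .$$
Over a trivial model this is an isomorphism. Over any other model it is the pullback of the inclusion $(\mathbb A^n\smallsetminus0)\times\mathbb A^1\subset\operatorname{Spec}k[y,e]$. It is therefore an isomorphism onto the open substack used to define the weighted blow-up. Taking quotients by $\mathbb G_m$ identifies $X$ with that blow-up and $E$ with its exceptional divisor. ∎

## 6. The pushout property

Let $S$ be an algebraic stack with quasi-separated stabilizers. An *$S$-valued triple* consists of maps $\varphi\colon X\to S$ and $\psi\colon Y\to S$ and an isomorphism $\theta\colon\varphi|_E\cong\psi\pi$. Statement (c) says that the restriction functor $\rho$ from $\operatorname{Hom}(Z,S)$ to the groupoid of triples is an equivalence.

Maps and triples both form stacks on the small étale site of $Z$. By (4), we may therefore replace $(Z,X,Y,E)$ by a model $(U,\tilde U,V,F)$. It suffices to show that $\rho$ is fully faithful and that every triple is étale-locally in its essential image.

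**Step 1. If $S$ is an affine scheme, $\rho$ is bijective.** By (M2), $\varphi$ factors through a unique map $h\colon U\to S$. The maps $h|_V$ and $\psi$ agree on $F$, so they are equal, again by (M2).

**Step 2. Every triple is étale-locally in the essential image.** This is clear away from $V$, so let $u\in V(k)$. Choose a smooth map $S'\to S$ from an affine scheme, with image containing $\psi(u)$. After shrinking, $\psi$ lifts to a map $\psi'\colon V\to S'$, and $\psi'^*T_{S'/S}$ is free. The projection
$$W=\tilde U\times_SS'\longrightarrow\tilde U$$
is smooth and representable, and $W$ is quasi-separated (see the note below).

The pair $(\psi',\theta)$ defines a section $\sigma$ of $W$ over $F$. The bundle $\sigma^*T_{W/\tilde U}$ is the pullback of $\psi'^*T_{S'/S}$, so it is free. By Lemma 1, $\sigma$ extends after shrinking. This says exactly that the given triple lifts to an $S'$-valued triple. Now apply Step 1.

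**Step 3. The functor $\rho$ is fully faithful.** Let $J$ be an algebraic space over $U$. We first observe:

> (∗) Any lift to $J$ of the $U$-valued triple $\rho(\mathrm{id}_U)$ comes, étale-locally on $U$, from a section of $J\to U$.

Indeed, by Step 2 it comes locally from a map to $J$. By Step 1 with target $U$, this map is a local section.

Now let $h_1,h_2\colon U\to S$, and let $I=\operatorname{Isom}(h_1,h_2)$, an algebraic space over $U$. An isomorphism $\rho(h_1)\cong\rho(h_2)$ is the same as a lift of $\rho(\mathrm{id}_U)$ to $I$.

Suppose that two sections of $I$ give the same lift. Then $\rho(\mathrm{id}_U)$ lifts to their equalizer. By (∗), the equalizer has local sections, so the two sections are equal. Thus $\rho$ is faithful.

By (∗) applied to $I$, every isomorphism $\rho(h_1)\cong\rho(h_2)$ comes locally from sections of $I$. These sections agree on overlaps by faithfulness, so they glue. Thus $\rho$ is full. This proves (c), and with it the theorem. ∎

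**Note on quasi-separatedness.** In Step 2, the map $W\to\tilde U\times S'$ is a base change of the diagonal of $S$. So $W$ is quasi-separated whenever that diagonal is, for example when $S$ is quasi-separated or is an algebraic space. The following argument is needed only if one's definition of an algebraic stack puts no separation condition on the diagonal.

Replace $\tilde U$ by an affine scheme $T$ étale over it, so that $W$ becomes a smooth algebraic space. Let $W_1,W_2$ be affine schemes étale over $W$. Then $W_{12}=W_1\times_WW_2$ is a separated scheme, étale over $W_1$, and we must show that it is quasi-compact.

A field-valued point $\operatorname{Spec}K\to W$ factors through the corresponding fibre $G$ of $W\to T\times S'$. This fibre is isomorphic to a stabilizer of $S$, so it is quasi-separated. Hence both $\operatorname{Spec}K\to G$ and $G\to W$ are quasi-compact, and $W_{12}\to W_1$ has finite fibres.

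The normal scheme $W_{12}$ thus has finitely many generic points, and the normalization $W_1^\nu$ of $W_1$ in their residue fields is finite over $W_1$. By Zariski's main theorem, $W_{12}\to W_1^\nu$ is an open immersion on each quasi-compact open subset, and hence is an open immersion. So $W_{12}$ is noetherian, as required.
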